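# A short proof that the modal logic K has nullary unification type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeřábek proved that unification in the modal logic **K** is nullary by describing a complete set of unifiers of $p\to\Box p$. We give a direct proof. If $p\mapsto\varphi$ is a unifier, then so is $p\mapsto\varphi\lor(q\land\Box\varphi)$ for a fresh variable $q$, and the latter is strictly more general whenever $\bot$ is an instance of $\varphi$. The proof uses no completeness theorem, tree model property, rule of margins or classification of unifiers. It applies unchanged to every normal logic contained in $\mathbf{Alt}_1$.

## 1. The theorem and its background

Formulas are built from variables $p_0,p_1,\dots$ using the Boolean connectives (including $\bot,\top$) and $\Box$. We put $p=p_0$ and $q=p_1$. The modal degree $\operatorname{md}(\varphi)$ is the nesting depth of $\Box$ in $\varphi$. We write $\vdash$ for provability in **K**, and $\varphi\equiv\psi$ for $\vdash\varphi\leftrightarrow\psi$.

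We use the definitions of [6]. A *substitution* is a map on formulas that commutes with all connectives. A substitution $\sigma$ is a *unifier* of $\chi$ if $\vdash\sigma(\chi)$. We write $\sigma\preceq\tau$, and call $\tau$ *more general* than $\sigma$, if there is a substitution $\upsilon$ such that
$$\sigma(x)\equiv\upsilon(\tau(x))\quad\text{for every variable }x.$$
The *restricted* version of this preorder requires the equivalence only for the variables of $\chi$. Everything below holds for both versions.

A unifier $\sigma$ of $\chi$ is *maximal* if $\sigma\preceq\tau$ implies $\tau\preceq\sigma$ for every unifier $\tau$ of $\chi$. A logic has *nullary unification type* if some formula has a unifier that lies below no maximal unifier.

Let $\sigma_\bot$ send $p$ to $\bot$ and fix all other variables. It is a unifier of $p\to\Box p$.

**Theorem (Jeřábek [6]).** *No maximal unifier of $p\to\Box p$ lies above $\sigma_\bot$. Hence* **K** *has nullary unification type.*

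### Previous work

The simplest earlier proof I know is the original one. It has four steps.

1. The substitutions $\sigma_n\colon p\mapsto\bigwedge_{i<n}\Box^ip\land\Box^n\bot$ and $\sigma_\top\colon p\mapsto\top$ are shown to be unifiers.
2. The unifiers below each of them are characterized.
3. A weak *rule of margins* is proved: if $\vdash\varphi\to\Box\varphi$, then $\vdash\varphi$ or $\vdash\varphi\to\Box^{\operatorname{md}(\varphi)}\bot$. This step uses the completeness of **K** for finite intransitive trees and joins two countermodels, following an idea of Williamson.
4. It is deduced that every unifier lies below one of these substitutions, and that the $\sigma_n$ form a strictly increasing chain incomparable with $\sigma_\top$.

Balbiani and Tinchev [3] adapted this reasoning to $\mathbf{Alt}_1=\mathbf K+(\Diamond p\to\Box p)$. Beklemishev's proof that **GLP** is nullary [4] also proceeds through a complete increasing chain of unifiers. Baader and Fernández Gil [2] study how unification types depend on the preorder, and record that **K** is nullary for both versions.

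### What is new

The proof in Section 2 omits all four steps. It applies one operation, once, to a supposedly maximal unifier. It then reaches a contradiction by changing a valuation at one point of a fixed frame. Only soundness for that frame is needed, so the same argument covers all normal logics between **K** and $\mathbf{Alt}_1$ (Section 3).

From [6] I keep the formula $p\to\Box p$ and the idea of making $\varphi$ change its truth value along a path longer than its modal degree. The expression $a\lor(q\land b)$ is the classical parametrization of an interval $[a,b]$ in a Boolean algebra.

## 2. The proof

Call $\psi$ an *instance* of $\varphi$ if $\psi\equiv\upsilon(\varphi)$ for some substitution $\upsilon$. This relation is transitive, because theorems are closed under substitution. If $\sigma\preceq\tau$, then $\sigma(p)$ is an instance of $\tau(p)$.

We evaluate formulas in the single Kripke frame
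$$0\longleftarrow1\longleftarrow2\longleftarrow\cdots.$$
Thus $\Box\chi$ is always true at $0$, and it is true at $k+1$ exactly when $\chi$ is true at $k$. We use three immediate facts.

**(a)** Theorems are true at every point under every valuation. This is soundness.

**(b)** If some valuation makes an instance of $\varphi$ true (or false) at $k$, then some valuation makes $\varphi$ true (or false) at $k$. Indeed, if the instance is equivalent to $\upsilon(\varphi)$, give each variable $x$, at each point, the value that $\upsilon(x)$ has there.

**(c)** The value of $\varphi$ at $k$ depends only on the valuation at the points $j$ with $k-\operatorname{md}(\varphi)\le j\le k$, since each box moves one step down.

**Lemma.** *If $\Box\varphi$ and $\bot$ are both instances of $\varphi$, then $\nvdash\varphi\to\Box\varphi$.*

*Proof.* We show by induction that for each $k$, some valuation makes $\varphi$ true at $k$. By (b), it suffices to make $\Box\varphi$ true at $k$. This is automatic for $k=0$, and it is the induction hypothesis for $k>0$.

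Fix $n>\operatorname{md}(\varphi)$ and a valuation making $\varphi$ true at $n$. Since $\bot$ is an instance of $\varphi$, (b) gives a second valuation making $\varphi$ false at $0$. Use the second valuation at $0$ and the first everywhere else. By (c), $\varphi$ is now false at $0$ and true at $n$. So $\varphi\to\Box\varphi$ fails at the least point where $\varphi$ is true, and by (a) it is unprovable. ∎

*Proof of the Theorem.* Suppose that $\sigma$ is a maximal unifier of $p\to\Box p$ with $\sigma_\bot\preceq\sigma$. We may assume that $q$ occurs in no $\sigma(p_i)$. Indeed, the renaming $\rho\colon p_i\mapsto p_{2i}$ has a left inverse, so $\sigma\preceq\rho\circ\sigma\preceq\sigma$, and we can replace $\sigma$ by $\rho\circ\sigma$.

Put $\varphi=\sigma(p)$. Then $\vdash\varphi\to\Box\varphi$, and $\bot$ is an instance of $\varphi$. Let
$$\psi=\varphi\lor(q\land\Box\varphi),$$
and let $\tau$ send $p$ to $\psi$ and agree with $\sigma$ on all other variables.

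Both disjuncts of $\psi$ imply $\Box\varphi$, and $\Box\varphi$ implies $\Box\psi$ because $\vdash\varphi\to\psi$. So $\tau$ is a unifier.

Substituting $\bot$ for $q$ turns $\tau$ into $\sigma$, up to $\equiv$. Thus $\sigma\preceq\tau$, and maximality gives $\tau\preceq\sigma$. So $\psi$ is an instance of $\varphi$.

Substituting $\top$ for $q$ turns $\psi$ into $\varphi\lor(\top\land\Box\varphi)\equiv\Box\varphi$. So $\Box\varphi$ is an instance of $\psi$, and hence of $\varphi$. This contradicts the Lemma. ∎

The proof is now complete. The remaining sections treat other logics and other conventions.

## 3. Other logics

**Corollary.** *The Theorem holds for every normal modal logic $L\subseteq\mathbf{Alt}_1$. It also holds for multimodal* **K**. *In particular, unification in the description logic $\mathcal{ALC}$ is nullary, already for a problem with one role name, one concept variable and no concept constants.*

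*Proof.* Section 2 uses only classical propositional reasoning, closure under substitution, monotonicity of $\Box$, and soundness for our frame. Each point of the frame has at most one successor, so the frame validates $\mathbf{Alt}_1$ and all its sublogics.

For multimodal **K**, let $\Box$ be one of the boxes and interpret every box by the relation of our frame. Facts (a)–(c) still hold, so the proof is unchanged. Finally, $\mathcal{ALC}$ is a notational variant of multimodal **K**. ∎

The cases **K** and $\mathcal{ALC}$ are due to [6], and $\mathbf{Alt}_1$ to [3]. I have not seen the statement for the whole interval in the literature.

## 4. Conventions without a spare variable

Section 2 uses a fresh variable, which the definitions of [6] always provide. One may instead allow only finitely many variables, a variant mentioned in [6]. One may also require substitutions to move only finitely many variables while comparing them on all variables, as in [2]. In these settings a fresh variable need not be available.

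The following independent argument covers these variants for **K**. It uses Jeřábek's substitutions $\sigma_n$. The case of the rule of margins that it needs is proved syntactically, so again no completeness theorem is involved. Treating variables at different modal depths separately is an idea familiar from the layered translation of [1].

**Proposition.** *Let $\sigma$ be a* **K**-*unifier of $p\to\Box p$ with $\sigma_\bot\preceq\sigma$. There is a unifier $\tau$ such that $\sigma(\tau(x))\equiv\sigma(x)$ for every variable $x$, but $\tau\not\preceq\sigma$. Moreover, $\tau$ moves only $p$, and $\tau(p)$ contains no other variable.*

Thus $\tau$ is strictly more general than $\sigma$ under each of these conventions, even when $p$ is the only variable.

*Proof.* Put $\varphi=\sigma(p)$, and choose a substitution $\alpha$ with $\alpha(\varphi)\equiv\bot$. Let $t_k(\chi)$ be the result of applying $\alpha$ only to those variable occurrences in $\chi$ that lie under at least $k$ boxes. Then $t_0=\alpha$, each $t_k$ commutes with the Boolean connectives, and
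$$t_k(\Box\chi)=\Box\, t_{\max(k-1,0)}(\chi).$$
Hence $t_k$ sends propositional tautologies to propositional tautologies, and axioms $\Box(\beta\to\gamma)\to(\Box\beta\to\Box\gamma)$ to axioms of the same form. By induction on derivations using modus ponens and necessitation, for all $k$ simultaneously, $t_k$ sends theorems to theorems.

Iterating $\vdash\varphi\to\Box\varphi$ gives $\vdash\varphi\to\Box^i\varphi$ for all $i$. Fix $n>\operatorname{md}(\varphi)$. Applying $t_n$ to $\varphi\to\Box^n\varphi$ gives $\varphi\to\Box^n\alpha(\varphi)$, so
$$\vdash\varphi\to\Box^n\bot.\tag{$*$}$$

Let $\tau$ fix all variables other than $p$, and put
$$\tau(p)=p\land\Box p\land\dots\land\Box^np\land\Box^{n+1}\bot.$$
This is a unifier, because $\Box$ distributes over $\land$ and $\Box^{n+1}\bot$ implies both $\Box^{n+1}p$ and $\Box^{n+2}\bot$. The first conjunct of $\sigma(\tau(p))$ is $\varphi$, and $\varphi$ implies all the others, the last one by $(*)$. So $\sigma(\tau(p))\equiv\sigma(p)$.

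By $(*)$, every instance of $\varphi$ implies $\Box^n\bot$. But if $p$ is true everywhere in our frame, then at the point $n$ the formula $\tau(p)$ is true and $\Box^n\bot$ is false. Hence $\tau(p)$ is not an instance of $\varphi$, and $\tau\not\preceq\sigma$. ∎
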